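\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Detecting synchronization of self-sustained oscillators by a
frequency sweep under unknown nonlinear mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A noisy phase oscillator is driven with linearly varying frequency,
and the only available record is an unknown, noisy, nonlinear function
of the recent past of the oscillator and the drive. We construct a
method that detects true coupling from such a record. For the Adler
equation it recovers the squared coupling strength and the squared
synchronization index from $N$ driving cycles with error
$N^{-1/2}\exp[C(\ln N)^{1/3}]$. We prove that no method does better,
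apart from the value of $C$, and that at a fixed driving frequency the
problem cannot be solved at all.
\end{abstract}

\maketitle

\section{Introduction}

Synchronization of self-sustained oscillations by an external force is
met throughout physics and physiology \cite{PRK}. Its detection is
hindered when the force reaches the measuring device by a second
route, bypassing the oscillator. Respiration enters cardiovascular
signals in this way, and stimulation enters recordings of brain
activity. The record may then look synchronized although the
oscillator is not affected.

Hramov, Koronovskii, Ponomarenko, and Prokhorov \cite{HKPP} proposed to
sweep the driving frequency and to follow the wavelet phase difference
between the record and the drive. In their criterion a monotonic change
by $\pi$ signals synchronization, whereas addition of the two signals
gives a phase difference with an extremum. The approach was extended to
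univariate data in Ref.~\cite{HKPP2}. It presupposes a particular form
of mixing. A dominant leak that is merely delayed already gives a
monotonic phase change, and a real measuring channel may also filter,
multiply, and clip the signals.

Other remedies also rest on a model of the mixing. Source separation
\cite{Meinecke}, imaginary coherence \cite{Nolte}, and phase lag indices
\cite{PLI} are designed for instantaneous linear superposition; see
Ref.~\cite{Porz} for an assessment. Reconstruction of coupling functions
\cite{CF,Recent} tolerates distorted observables, but needs a phase-like
variable for each oscillator. In statistics, hidden Markov models are
identifiable with unknown observation law if the number of states is
finite \cite{DGL}, and with a general state space if the unknown noise
is additive \cite{GLL}, in both cases under nondegeneracy conditions.

In this paper we keep the sweep of Ref.~\cite{HKPP} and drop the model
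of the mixing. The record may be any bounded noisy functional with
finite memory, and the functional may itself change with the driving
frequency. We show that synchronization can still be measured, and we
find the best possible accuracy. We know of no earlier method with a
guarantee for this class of mixing. Three known ideas are used.
Relaxation rates of a Markov process do not depend on the observable
\cite{Rates}. These rates characterize synchronization of noisy
oscillators \cite{Doi,KLT}. A sum of exponentials is removed by an
annihilating filter, as in the Prony and Yule--Walker methods
\cite{SM}. The main new points are that any one nonzero rate, followed
over any interval of frequencies, determines the coupling strength in a
stable way, and that the cost of not knowing the mixing can be bounded
from both sides.

Section~\ref{sec:models} introduces the models, and
Sec.~\ref{sec:method} gives the method and its accuracy.
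Section~\ref{sec:osc} studies the driven oscillator and proves this
result. Section~\ref{sec:limits} establishes the limits that apply to
all methods, and Sec.~\ref{sec:concl} concludes.

\section{Models}
\label{sec:models}

The driving frequency passes through a fixed interval
$I=[\omega_a,\omega_b]$, $0<\omega_a<\omega_b$, in $N$ cycles:
\begin{equation}
\varphi(t)=\omega_at+\beta t^2/2,\qquad
\beta=(\omega_b^2-\omega_a^2)/(4\pi N).
\end{equation}
The interval may be narrow and need not contain the synchronization
tongue. We define $t_k$ by $\varphi(t_k)=2\pi k$ and put
$\omega_k=\dot\varphi(t_k)$. Consecutive $\omega_k$ differ by a quantity
of order $1/N$, and each cycle lasts at least $\tau_b=2\pi/\omega_b$.

The oscillator phase $\theta$, taken modulo $2\pi$, obeys the usual
equation of a weakly forced noisy limit cycle \cite{PRK},
\begin{equation}
d\theta=[\Omega+\Gamma(\psi)]\,dt+\sqrt{2D}\,dW,\qquad
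\psi=\theta-\varphi ,
\label{eq:osc}
\end{equation}
where $W$ is a Wiener process and the initial distribution is arbitrary.
The unknown pair $(\Omega,D)$ lies in a known compact rectangle of
positive numbers. The coupling function $\Gamma$ is an unknown real
trigonometric polynomial of degree at most $H$ with zero mean. Its
strength is $q=\langle\Gamma^2\rangle\le q_{\max}$, where brackets denote
the uniform average over the circle. Harmonic forcing of the van der Pol
oscillator leads to the Adler equation used in Ref.~\cite{HKPP}, for which
\begin{equation}
\Gamma(\psi)=-\kappa\sin(\psi-\psi_0),\qquad q=\kappa^2/2 .
\label{eq:adler}
\end{equation}
We describe an Adler oscillator by $p=(\Omega,D,q)$, since nothing
estimated below depends on $\psi_0$. The uncoupled oscillator is the
case $q=0$.

One number is recorded per cycle:
\begin{equation}
y_k=F_k\bigl[\{\theta(t_k+s)\}_{-d\le s\le0};\,\xi_k\bigr],\qquad
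|y_k|\le1,\qquad r\le k\le N .
\label{eq:mix}
\end{equation}
Here $F_k$ is an unknown measurable functional, $\xi_k$ is measurement
noise, and $d>0$ is the memory of the channel. The drive enters through
the dependence of $F_k$ on $k$. An integer $r\ge1+d/\tau_b$ is assumed
known. We impose three conditions, with fixed $\Lambda,a>0$.
\begin{itemize}
\item[(M1)] The noise is independent of the oscillator, and
$(\xi_j)_{j\le k}$ is independent of $(\xi_j)_{j\ge k+r}$ for each $k$.
\item[(M2)] The averages $f_k$ of $F_k$ over the noise vary slowly:
$\sup|f_{k+1}-f_k|\le\Lambda/N$.
\item[(M3)] The oscillator leaves a trace in the record:
$|\mathrm{Cov}(y_k,y_{k+r+j})|\ge a$ for at least one $k\ge\sqrt N$ and
one $j\ge1$.
\end{itemize}
The driving waveform on $[t_k-d,t_k]$ changes by $O(1/N)$ from one cycle
to the next. Hence (M2) holds for any time-invariant device with
stationary noise whose output is Lipschitz in the drive. This includes
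sums, products, delays, finite filters, and saturation, with an arbitrary
oscillator waveform. It also includes a leak whose phase shift is any
smooth function of frequency, for instance one that decreases by $\pi$.
Some condition like (M3) is needed, because $F_k$ might ignore the
oscillator. We do not assume that a particular harmonic is visible.

\section{Method of detecting synchronization using an annihilating filter}
\label{sec:method}

At a fixed frequency $\omega$ the phase difference has the generator and
the one-cycle transition operator
\begin{equation}
L_\omega=D\partial_\psi^2+(\delta+\Gamma)\partial_\psi,\qquad
P_\omega=e^{\tau L_\omega},\qquad \delta=\Omega-\omega,\quad
\tau=2\pi/\omega .
\end{equation}
To an eigenvalue $\lambda$ of $L_\omega$ corresponds the multiplier
$\mu=e^{\tau\lambda}$. If $w_\omega$ is the stationary density, the true
synchronization index is
\begin{equation}
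R(\omega)=\Bigl|\int e^{i\psi}w_\omega(\psi)\,d\psi\Bigr| .
\end{equation}

Choose a tolerance $\eps\ge N^{-1/2}$. The method may be applied to any
data $\tilde y_k\in[-1,1]$ with $N^{-1}\sum|\tilde y_k-y_k|\le\eps$, which
allows for artifacts and for weak tails of the channel memory. For exact
data one takes $\eps=N^{-1/2}$. Put
\begin{equation}
M=\lceil\ln(1/\eps)\rceil,\qquad
n=\bigl\lceil(12M/D_{\min}\tau_b)^{1/3}\bigr\rceil .
\label{eq:n}
\end{equation}
Primes will refer to a candidate Adler oscillator $p'$ from the admissible
range. From its $2n+1$ multipliers of largest modulus we form the
polynomial
\begin{equation}
Q'(z)=\prod_m(z-\mu'_m)=\sum_{m=0}^{2n+1}Q'_m(\omega)z^m .
\end{equation}
We divide $I$ into $M$ equal bands $B$, denote by $x_k\in[-1,1]$ the
linear coordinate of $\omega_k$ in its band, and correlate the record with
its filtered future:
\begin{equation}
S_{Bjl}(p')=\frac1N\sum_{\omega_k\in B}x_k^l\,\tilde y_k
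\sum_{m=0}^{2n+1}Q'_m(\omega_k)\,\tilde y_{k+r+j+m}.
\label{eq:S}
\end{equation}
In such sums $r\le k\le N-r-4n-2$. The candidate is \emph{accepted} if
\begin{equation}
|S_{Bjl}(p')|\le M^3\eps\quad\text{for all } B,\quad 1\le j\le2n+1,\quad
0\le l\le M .
\label{eq:accept}
\end{equation}
Coupling is declared when no candidate with $q'=0$ is accepted. Any
accepted candidate serves as an estimate. Neither the phase nor the
mixing is reconstructed.

\begin{theorem}
\label{th:upper}
There are constants $C$ and $\eps_0>0$, depending only on the fixed
quantities of Sec.~\ref{sec:models}, with the following property. Let
$N^{-1/2}\le\eps\le\eps_0$ and
\begin{equation}
\Delta=\eps\exp\{C[\ln(1/\eps)]^{1/3}\}.
\end{equation}
For every oscillator (\ref{eq:osc}) and every mixing satisfying
(M1)--(M3), the following hold with probability at least $1-\eps^2$.

(a) For an Adler oscillator the true $p$ is accepted. In particular,
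mixing alone does not cause a declaration of coupling. Condition (M3)
is not needed here.

(b) For any coupling function with $q>\Delta$, coupling is declared.

(c) For an Adler oscillator every accepted $p'$ satisfies
\begin{equation}
\min\{|p-p'|,\,q+q'\}\le\Delta,\qquad
\max_{\omega\in I}|R^2(\omega)-R'^2(\omega)|\le\Delta .
\label{eq:err}
\end{equation}
\end{theorem}

In case (c), therefore, $|q-q'|\le\Delta$. If $q>\Delta$, all three
parameters are recovered, and the edges $\Omega\pm\kappa$ of the Arnold
tongue are located to within $\Delta(1+2/\kappa)$.

\section{Investigation of the driven phase oscillator}
\label{sec:osc}

Below, $C$ and $c$ denote positive constants independent of $N$, $\eps$,
and $n$. Operators are normed on bounded functions, and measures by
total variation. We use analytic perturbation theory \cite{Kato} and
the following standard fact \cite{Friedman}. A diffusion on the circle
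with smooth drift and constant noise has a positive transition density,
which is smooth in both points, in the elapsed time (when positive), and
in the parameters.

Let $P_k$ be the transition operator of the phase from $t_{k-1}$ to $t_k$,
and let $w_k$ be the distribution of $\theta(t_k)=\psi(t_k)$. By
positivity there is $\rho<1$ such that all $P_k$ and $P_\omega$ contract
measures of zero total mass by the factor $\rho$. By smoothness
$P_\omega$ and $w_\omega$ are Lipschitz in $\omega$, and
\begin{equation}
\|P_k-P_{\omega_k}\|\le C/N,\qquad
\|w_k-w_{\omega_k}\|\le C(\rho^k+1/N).
\label{eq:frozen}
\end{equation}

\subsection{Multipliers at a given driving frequency}

\begin{lemma}
\label{lem:spec}
Let $\omega$ range over a compact interval of positive numbers. For all
sufficiently large $n$, $L_\omega$ has exactly $2n+1$ eigenvalues with
$\re\lambda>-D(n+\frac12)^2$. Let $\Pi_n$ be their spectral projector
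and $Q$ the monic polynomial whose roots are their multipliers. In a
fixed complex neighborhood of the interval the coefficients of $Q$ are
analytic, and the sum of the moduli of the coefficients of any monic
divisor of $Q$ is at most $C$. For real $\omega$ and any polynomial $G$,
\begin{equation}
\|P_\omega G(P_\omega)(1-\Pi_n)\|\le Ce^{-cn^2}\max_{|z|\le z_n}|G(z)|,
\qquad z_n=e^{-\tau D(n+1/2)^2}.
\label{eq:tail}
\end{equation}
If $\omega\in I$, $n$ is given by Eq.~(\ref{eq:n}), and $\eps$ is small,
then
\begin{equation}
\max_{|z|\le z_n}|Q(z)|\le\eps^2 .
\label{eq:Qsmall}
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a periodic primitive of $\Gamma$. Conjugation by $e^{-U/2D}$
turns $L_\omega$ into
\begin{equation}
D\partial_\psi^2+\delta\partial_\psi-V,\qquad
V=\frac{\Gamma^2+2\delta\Gamma}{4D}+\frac{\Gamma_\psi}{2}.
\label{eq:gauge}
\end{equation}
This is a bounded perturbation of a normal operator with eigenvalues
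$im\delta-Dm^2$, $m\in\mathbb Z$. Its spectrum lies within
$\max|V|$ of these points, and its resolvent is bounded in $L^2$ at
distances exceeding $\max|V|+1$. If $|\im\delta|\le D/4$, the line
$\re\lambda=-D(n+\frac12)^2$ stays at least $Dn/2$ away from the points.
No eigenvalue crosses it as $V$ is switched on, which gives the count and
the analyticity. In a small complex neighborhood it follows that the
multipliers can be numbered so that $|\mu_m|\le Ce^{-cm^2}$. Hence
$\prod(1+|\mu_m|)\le C$, which bounds the coefficients.

For real $\omega$ the remaining eigenvalues lie in the region
$\re\lambda\le-D(n+\frac12)^2$, $|\im\lambda|\le|\re\lambda|$, on whose
boundary the resolvent is bounded. Integration along this boundary gives
\[
P_\omega G(P_\omega)(1-\Pi_n)=e^{\tau L_\omega/2}\frac1{2\pi i}\int
e^{\tau\lambda/2}G(e^{\tau\lambda})(\lambda-L_\omega)^{-1}d\lambda .
\]
The first factor maps $L^2$ boundedly to $L^\infty$, and
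Eq.~(\ref{eq:tail}) follows.

Finally, $|z-\mu_m|\le2|\mu_m|\le2$ for $|z|\le z_n$ and each root
$\mu_m$ of $Q$. The count applied to $\lceil n/2\rceil$ shows that at
least $n-1$ roots have modulus at most $e^{-\tau Dn^2/4}$. Thus
$|Q(z)|\le2^{2n+1}e^{-\tau Dn^2(n-1)/4}\le e^{-3M+o(M)}$.
\end{proof}

\subsection{Dynamics of the multipliers under variation of the frequency}

The record may reveal only one multiplier, and we do not know which one.
To see what it determines, we continue it analytically to large detuning.
The continuation is used only in the proof.

\begin{lemma}
\label{lem:far}
For $\omega>\omega_c=\Omega+\max|\Gamma|$ all eigenvalues are simple.
They form analytic branches $\lambda_m(\omega)$, $m\in\mathbb Z$, with
$\lambda_0=0$. For fixed $m$ and $\omega\to\infty$,
\begin{equation}
\lambda_m=-im\omega+im\Omega-Dm^2+\frac{imq}{\omega}
+\frac{im(q\Omega+\langle\Gamma^3\rangle)-3Dm^2q}{\omega^2}
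+O(\omega^{-3}).
\label{eq:asym}
\end{equation}
For an Adler oscillator $\langle\Gamma^3\rangle=0$, and
\begin{equation}
(\partial_\Omega,\partial_D,\partial_q)\lambda_m
=(im,\,-m^2,\,im/\omega)+O(\omega^{-2}).
\label{eq:grad}
\end{equation}
\end{lemma}

\begin{proof}
A real eigenvalue has a real eigenfunction $u$. Multiplying
$L_\omega u=\lambda u$ by $u_\psi$ and integrating, we get
$\int(\delta+\Gamma)u_\psi^2=0$. Since $\delta+\Gamma<0$, $u$ is constant
and $\lambda=0$. This eigenvalue is simple by the contraction property.

A further conjugation by $e^{-\delta\psi/2D}$ turns the operator
(\ref{eq:gauge}) into a Hill operator with real potential and Floquet
factor $e^{\pi\delta/D}$. The eigenvalues, with their multiplicities, are
the roots of $\mathcal D(\lambda)=2\cosh(\pi\delta/D)$, where $\mathcal D$
is the Hill discriminant. The function $\mathcal D-2$ is real entire of
order $1/2$ and has only real zeros \cite{Hill}. By Laguerre's theorem
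\cite{Titch} its derivative has only real zeros as well. Hence the
nonreal eigenvalues are simple.

An eigenfunction with nonreal $\lambda$ has no zero, since otherwise
$\lambda$ would be an eigenvalue of a self-adjoint Dirichlet problem on
one period. Its winding number is therefore preserved when $\omega$
varies and when $\Gamma$ is scaled to zero. By Lemma~\ref{lem:spec} no
eigenvalue escapes to infinity in these deformations. Thus each winding
number $m$ belongs to exactly one eigenvalue $\lambda_m$.

To find it, put $u_\psi/u=im+\eta$ with $\langle\eta\rangle=0$. The
eigenvalue equation becomes
\begin{align}
(\delta+2iDm+D\partial_\psi)\eta&=-im\Gamma-(D\eta^2+\Gamma\eta)^\circ,
\label{eq:ric}\\
\lambda&=im\delta-Dm^2+\langle D\eta^2+\Gamma\eta\rangle,\nonumber
\end{align}
where the circle denotes removal of the mean. In the algebra of Fourier
series with norm $\sum(1+|k|)^2|\eta_k|$, the operator on the left of
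Eq.~(\ref{eq:ric}) has an inverse of norm at most $1/|\re\delta|$. For
large $|\delta|$ the contraction principle gives a solution
$\eta=O(1/\delta)$. Substituting it twice, we obtain uniformly in $\psi$
\[
\eta=-\frac{im\Gamma}{\delta}
+\frac{imD\Gamma_\psi-2Dm^2\Gamma+im(\Gamma^2)^\circ}{\delta^2}
+O(\delta^{-3}).
\]
Consequently
\[
\lambda_m=im\delta-Dm^2-\frac{imq}{\delta}
+\frac{im\langle\Gamma^3\rangle-3Dm^2q}{\delta^2}+O(\delta^{-3}),
\]
which is Eq.~(\ref{eq:asym}). In the Adler case the construction is
uniform and analytic for bounded complex $\kappa$ and for large complex
$\delta$ with $|\re\delta|\ge|\delta|/2$. The result is even in $\kappa$,
because a change of sign shifts $\psi$ by $\pi$. By Cauchy's estimates we
may differentiate the expansion in $\delta$ and $q$. The derivative in $D$
follows from homogeneity:
$D\partial_D\lambda=\lambda-\delta\partial_\delta\lambda
-2q\partial_q\lambda$.
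\end{proof}

Apply Lemma~\ref{lem:spec} on an interval that contains $I$ and extends
beyond $\omega_c$. The leading $2n+1$ eigenvalues are the roots of a monic
polynomial with analytic coefficients. By Lemma~\ref{lem:far} its
discriminant is not identically zero. A simple eigenvalue near a point of
$I$ can therefore be continued, along a path on which it remains simple,
to one of the branches $\lambda_m$. One path can serve two oscillators,
and analytic identities persist along it.

It follows that the multipliers are all distinct, except at countably
many $\omega\in I$. Indeed, the discriminants have countably many zeros
in total. If two different local branches had equal multipliers at
uncountably many points, their difference would be identically $il\omega$
for an integer $l$. The constant term of Eq.~(\ref{eq:asym}) would then
force their indices $m$ to coincide, which is impossible. We call
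$\omega_*$ \emph{regular} if all multipliers are distinct there and
$\omega_*\ne\Omega$.

Consider now convergent sequences of oscillators and of candidates
$p'_\nu$. Their limits are written without the index $\nu$. We need two
situations, each with its own error $e_\nu$:
\begin{itemize}
\item[(i)] all $q'_\nu=0$, and $e_\nu=q_\nu$;
\item[(ii)] all oscillators are of Adler type, and
$e_\nu=\min\{|p_\nu-p'_\nu|,\,q_\nu+q'_\nu\}$.
\end{itemize}

\begin{lemma}
\label{lem:rigid}
Assume (i) or (ii) with $e_\nu>0$, and let $\omega_*$ be regular for both
limits. Let $\mu\ne1$ be a multiplier of the limiting oscillator and
$\mu'$ any multiplier of $p'$. Let $\mu_\nu,\mu'_\nu$ be the branches
converging to them near $\omega_*$. Along a subsequence there are numbers
$\sigma_\nu\ge ce_\nu$ such that
$(\mu_\nu-\mu'_\nu)/\sigma_\nu$ converges uniformly on a complex disk
about $\omega_*$ to an analytic function $h\not\equiv0$.
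\end{lemma}

\begin{proof}
If $\mu\not\equiv\mu'$, take $\sigma_\nu=1$. Otherwise
$\lambda-\lambda'\equiv il\omega$ for an integer $l$. Continue the two
branches to $\lambda_m$ and $\lambda'_{m'}$, where $m\ne0$.
Equation~(\ref{eq:asym}) gives $l=m'-m$ and
\begin{equation}
m\Omega=m'\Omega',\qquad m^2D=m'^2D',\qquad mq=m'q' .
\label{eq:match}
\end{equation}
In particular $m'\ne0$. In situation (i) we get $q=0$. In situation (ii)
the next term gives also $mq\Omega=m'q'\Omega'$, so that either $m=m'$ or
$q=q'=0$. Two cases remain.

First, let (ii) hold with $m=m'$. Then $p=p'$, and the two branches
coincide. Take $\sigma_\nu=|p_\nu-p'_\nu|$ and a subsequence along which
$(p_\nu-p'_\nu)/\sigma_\nu$ tends to a real unit vector $\mathbf v$. Then
$(\lambda_\nu-\lambda'_\nu)/\sigma_\nu\to\mathbf v\cdot\nabla_p\lambda$.
If this function vanished identically, so would its continuation, and
Eq.~(\ref{eq:grad}) would give $\mathbf v=0$.

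Second, let $q=q'=0$, with either (i), or (ii) and $m\ne m'$. Perturbation
theory about the uncoupled oscillator gives
$\lambda=im\delta-Dm^2+qY+O(q^{3/2})$, where, in terms of the Fourier
coefficients of $\Gamma$,
\begin{equation}
Y(\omega)=-\sum_{0<|k|\le H}\frac{|\Gamma_k|^2}{q}\,
\frac{m(m+k)}{k[D(2m+k)-i\delta]}=\frac{im}{\omega}+O(\omega^{-2}).
\label{eq:Y}
\end{equation}
For Adler oscillators the weights $|\Gamma_{\pm1}|^2/q$ equal $1/2$, and
the coefficient of $\omega^{-2}$ is $im\Omega-3Dm^2$. Put
\[
Z_\nu=i(m\Omega_\nu-m'\Omega'_\nu)-m^2D_\nu+m'^2D'_\nu,\qquad
\sigma_\nu=|Z_\nu|+q_\nu+q'_\nu .
\]
Along a subsequence the weights in Eq.~(\ref{eq:Y}) converge, and
\[
(\lambda_\nu-\lambda'_\nu-il\omega)/\sigma_\nu\to Z+\alpha Y-\alpha'Y',
\qquad \alpha,\alpha'\ge0,\quad|Z|+\alpha+\alpha'=1 .
\]
Suppose that this rational function vanishes identically. Its expansion
at infinity gives $Z=0$ and $\alpha m=\alpha'm'$, so that
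$\alpha,\alpha'>0$. In situation (i) this is impossible, since
$\alpha'=0$. In situation (ii) the next term gives $\Omega=\Omega'$, and
Eq.~(\ref{eq:match}) gives $m=m'$, again a contradiction.

In both cases $\sigma_\nu\to0$. Passing from eigenvalues to multipliers
therefore multiplies the limit by $\tau\mu\ne0$.
\end{proof}

\subsection{Correlations of the mixed signal}

Define the operator $K_k$ by
$K_ku(\theta)=\E[y_ku(\theta(t_k))\,|\,\theta(t_{k-r})=\theta]$. It
satisfies $\|K_k\|\le1$ and
\begin{equation}
\|K_{k+1}-K_k\|\le C/N .
\label{eq:K}
\end{equation}
To see this, split the time interval at $t_k-d$. The first part lasts at
least $\tau_b$, so its transition density changes by $O(1/N)$ from $k$ to
$k+1$. On the second part, in the time $s=t-t_k$, the drift changes by
$O(1/N)$. By Girsanov's formula and Pinsker's inequality the law of the
path changes by $O(1/N)$. Together with (M2) this gives Eq.~(\ref{eq:K}).

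Let $K_\omega$ interpolate the $K_k$ linearly between the points
$\omega_k$, and be constant for $\omega<\omega_r$. The measure
$\ell_\omega=w_\omega K_\omega$ and the function $g_\omega=K_\omega1$ have
norms at most one and are uniformly Lipschitz in $\omega$. By (M1), the
Markov property, and Eqs.~(\ref{eq:frozen}) and (\ref{eq:K}), for $j\ge1$
\begin{equation}
\E\,y_ky_{k+r+j}=w_{k-r}K_kP_{k+1}\cdots P_{k+j}K_{k+r+j}1
=c_j(\omega_k)+O(\rho^k+j^2/N),
\label{eq:cov}
\end{equation}
where $c_j(\omega)=\ell_\omega P_\omega^jg_\omega$. The mixing affects
$\ell_\omega$ and $g_\omega$, but not $P_\omega$.

\begin{lemma}
\label{lem:conc}
For small $\eps$, with probability at least $1-\eps^2$,
\begin{equation}
\Bigl|\frac1N\sum_{\omega_k\in B}x_k^l
[\tilde y_k\tilde y_{k+r+j}-c_j(\omega_k)]\Bigr|\le M^2\eps
\label{eq:event}
\end{equation}
for all $B$, $1\le j\le4n+2$, and $0\le l\le2M$.
\end{lemma}

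\begin{proof}
Replacing $\tilde y$ by $y$ costs at most $2\eps$, and the error in
Eq.~(\ref{eq:cov}) contributes $O(M^2\eps^2)$. Take
$M_1=\lceil C_1M\rceil$ with $C_1$ large. The product $y_ky_{k+r+j}$ is
determined by the oscillator and the noise up to cycle $k+M_1$. By
contraction and (M1), its conditional mean given their history up to cycle
$k-M_1$ is within $\eps^2$ of its mean. Subtract these conditional means
and group the terms by the residue of $k$ modulo $2M_1$. Each group
consists of at most $N/M_1$ martingale differences bounded by $2$. By
Azuma's inequality its sum exceeds $M^2\eps N/8M_1$ in modulus with
probability at most $2\exp(-M^4\eps^2N/512M_1)\le2e^{-cM^3}$. There are
$O(M^4)$ groups in all, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We assume Eq.~(\ref{eq:event}); the rest of the argument is deterministic.
Suppose that a function is analytic and bounded on a disk of fixed radius
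about the center of a band. Its Taylor coefficients in the band coordinate
$x$ are $O((C/M)^l)$. Their moduli have a bounded sum, and truncation at
$l=M$ costs $O(\eps^2)$. Applying this to the coefficients $Q'_m$, we
obtain, uniformly in $p'$,
\begin{equation}
S_{Bjl}(p')=\frac1N\sum_{\omega_k\in B}x_k^l\,
[\ell P^jQ'(P)g](\omega_k)+O(nM^2\eps).
\label{eq:Smean}
\end{equation}
If $p'$ describes the true oscillator, then $Q'(P)\Pi_n=0$ by the
Cayley--Hamilton theorem. The sum is then $O(\eps^2)$ by
Eqs.~(\ref{eq:tail}) and (\ref{eq:Qsmall}). Since $n=o(M)$, this proves
(a).

Suppose that (b), or the first inequality in (c), fails for all choices of
$C$ and $\eps_0$. Then there is a sequence of oscillators, mixings, and
accepted candidates in situation (i) or (ii), with $\eps\to0$ and
\begin{equation}
e_\nu>\eps e^{\nu n}.
\label{eq:contra}
\end{equation}
We pass to subsequences freely, and in particular assume that the
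oscillators and candidates converge. Constants may now depend on the
subsequence, but not on $\nu$.

\emph{A visible multiplier.} The covariance in (M3) is at most $2\rho^j$
in modulus, so we may take $j$ fixed. By Eq.~(\ref{eq:cov}) and the
Lipschitz property,
\[
|c_j(\omega)-(\ell_\omega1)(w_\omega g_\omega)|\ge a/4
\]
on a fixed subinterval of $I$. Choose an interior point $\omega_*$ of it
that is regular for both limits. The subtracted term is the contribution
of the multiplier $1$ to $c_j$. By Eq.~(\ref{eq:tail}) with $G=1$, the
part of the spectrum beyond a fixed finite number of multipliers
contributes at most $a/8$. Hence there is a simple multiplier
$\mu_\nu\to\mu\ne1$ whose amplitude $b_\nu=\ell\,\Pi_{\mu_\nu}g$ satisfies
$|b_\nu(\omega_*)|\ge c$, where $\Pi_{\mu_\nu}$ is its projector. The
amplitudes are uniformly Lipschitz near $\omega_*$, so such a bound holds
on a fixed neighborhood.

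\emph{Isolation of this multiplier.} Let $Q$ be the polynomial of
Lemma~\ref{lem:spec} for the true oscillator, and put
$T(z)=Q(z)/(z-\mu_\nu)$. Its coefficients are analytic and bounded on a
fixed disk about $\omega_*$. Expand them in $x$ and combine the
inequalities (\ref{eq:accept}) using Eq.~(\ref{eq:Smean}). For every band
near $\omega_*$ this gives
\[
\frac1N\sum_{\omega_k\in B}[\ell P\,T(P)Q'(P)g](\omega_k)=O(nM^3\eps).
\]
We have $T(P)\Pi_n=T(\mu_\nu)\Pi_{\mu_\nu}$. The part with $1-\Pi_n$ is
$O(\eps^2)$ by Eqs.~(\ref{eq:tail}) and (\ref{eq:Qsmall}). Let $\mu'$ be
the multiplier of $p'$ that equals $\mu$ at $\omega_*$ if there is one,
and let $\mu'=1$ otherwise. Then
\begin{equation}
\frac1N\sum_{\omega_k\in B}[b_\nu G_\nu(\mu_\nu-\mu'_\nu)](\omega_k)
=O(nM^3\eps),\qquad
G_\nu=\Bigl[\frac{zT(z)Q'(z)}{z-\mu'_\nu}\Bigr]_{z=\mu_\nu}.
\label{eq:isol}
\end{equation}

\emph{Absence of cancellation.} At $\omega_*$ the multipliers of each limit
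are distinct and accumulate only at zero. On a small fixed disk the
analytic function $G_\nu$ is therefore a product of $4n+1$ factors with
moduli between $c$ and $C$. The harmonic function $\ln|G_\nu|$ is $O(n)$,
so $\partial_\omega\ln G_\nu=O(n)$ on a smaller disk. Choose a real point
in this disk, close to $\omega_*$, at which the function $h$ of
Lemma~\ref{lem:rigid} is not zero. Let $B$ be the band containing it.

The width of $B$ is $O(1/M)$, and $n/M\to0$. Each of the three factors in
Eq.~(\ref{eq:isol}) thus has relative variation $o(1)$ over $B$. The band
contains at least $cN/M$ points, whence
\[
c\,M^{-1}e^{-Cn}\sigma_\nu\le CnM^3\eps .
\]
Since $\sigma_\nu\ge ce_\nu$ and $M=O(n^3)$, we get
$e_\nu\le\eps e^{Cn}$, contrary to Eq.~(\ref{eq:contra}).

It remains to treat the index. The quantity $R^2$ is analytic in
$(\delta,D,\kappa)$, even in $\kappa$, and zero at $\kappa=0$. It is
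therefore Lipschitz in $p$ and bounded by $Cq$. The second inequality in
Eq.~(\ref{eq:err}) follows from the first after increasing $C$.
\end{proof}

\section{Investigation of the limits of detection}
\label{sec:limits}

The following two results concern all methods, including those that use
higher-order statistics.

\begin{theorem}
\label{th:fixed}
Let the driving frequency be constant, $\varphi=\omega t$. For every
oscillator (\ref{eq:osc}), however strongly synchronized, there are an
uncoupled oscillator with some $\Omega',D'>0$ and two time-independent
mixings such that the two stationary records have exactly the same law.
Both mixings satisfy (M1)--(M3) with some $a>0$.
\end{theorem}

\begin{theorem}
\label{th:lower}
Fix $I$, $\Omega$, $D$, $d$, $r$, and $\Lambda$, and let $a$ be
sufficiently small. There is $c>0$ with the following property. Let
\begin{equation}
0<q_N\le N^{-1/2}\exp[c(\ln N)^{1/3}].
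\label{eq:lower}
\end{equation}
Then the Adler oscillators $(\Omega,D,q_N)$ and $(\Omega,D,0)$ admit, for
large $N$, mixings satisfying (M1)--(M3) for which the total variation
distance between the laws of the records tends to zero.
\end{theorem}

In Theorem~\ref{th:lower} the two error probabilities of any test have a
sum tending to one \cite{Tsybakov}, even if $\Omega$ and $D$ are known.
For weak coupling $R^2=q/[2(D^2+\delta^2)]+O(q^2)$. Thus the detection
threshold and the errors in $q$ and $R^2$ in Theorem~\ref{th:upper} are
all optimal, apart from the constant in the exponent.

\subsection{Records determined by their covariances}

We construct mixings for which higher-order statistics carry no additional
information. The calculation uses the operator description of hidden
Markov processes \cite{Jaeger}.

Start the oscillator with the distribution $w_{\omega_a}$, and put
$d_0=\min(d,\tau_b/2)$. Take real functions $u_\omega(\psi)$ and
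$v_\omega(\psi)$, bounded by $C$ together with their first derivatives in
$\omega$ and $\psi$, such that $\int w_\omega u_\omega=\int v_\omega=0$.
Let $u_k(\theta)$ be $u_{\omega_k}(\theta+\omega_kd_0)$ minus its mean
under the law of $\theta(t_k-d_0)$. This mean is $O(1/N)$. Let
$\mathcal P_k$ be the transition density from $\theta_1=\theta(t_k-d_0)$
to $\theta_2=\theta(t_k)$. Given the path, let the $y_k=\pm1$ be
independent with means
\begin{equation}
f_k=\gamma\,\frac{u_k(\theta_1)w_k(\theta_2)+v_{\omega_k}(\theta_2)}
{\mathcal P_k(\theta_1,\theta_2)} .
\label{eq:f}
\end{equation}
The denominator is bounded below, and every function in Eq.~(\ref{eq:f})
changes uniformly by $O(1/N)$ per cycle. For a small fixed $\gamma>0$ we
therefore have $|f_k|\le1$, and (M1) and (M2) hold.

In a moment of distinct $y_k$, each factor replaces $\mathcal P_k$ by the
kernel $\gamma[u_k(\theta_1)w_k(\theta_2)+v_{\omega_k}(\theta_2)]$. This
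kernel takes the law of $\theta_1$ to the measure $\gamma v_{\omega_k}$ of
zero mass, and it takes any measure of zero mass to a multiple of $w_k$.
Odd moments therefore vanish, and for $k_1<\dots<k_{2m}$
\begin{equation}
\E\,y_{k_1}\cdots y_{k_{2m}}=c(k_1,k_2)\cdots c(k_{2m-1},k_{2m}),\qquad
c(j,k)=\E\,y_jy_k .
\label{eq:pairs}
\end{equation}
Thus the covariances determine the law of the record. As in
Eq.~(\ref{eq:cov}),
\begin{equation}
c(k-l,k)=C_l(\omega_k)+O(l^2/N),\qquad
C_l(\omega)=\gamma^2\int v_\omega\,
e^{(l\tau-d_0)L_\omega}u_\omega\,d\psi .
\label{eq:Cl}
\end{equation}
Both $c(k-l,k)$ and $C_l$ are $O(\gamma^2\rho^l)$. At constant frequency
the error term is absent.

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Take an eigenvalue $\lambda\ne0$ with $\im\lambda\ge0$ and its
eigenfunction $\chi$. Then $\re\lambda<0$ and $\int w_\omega\chi=0$.
Since $\chi$ is not constant, we can choose a real smooth $v$ of zero mean
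and normalize $\chi$ so that $\int v\chi=1$. The choice
\begin{equation}
u=\re(e^{\lambda d_0}\chi)\quad\text{gives}\quad
C_l=\gamma^2\re\mu^l,\qquad\mu=e^{\tau\lambda}.
\label{eq:one}
\end{equation}
The uncoupled oscillator with $D'=-\re\lambda$ and
$\Omega'=\omega+\im\lambda$ has the same eigenvalue, with eigenfunction
$e^{i\psi}$. The same construction, with a common small $\gamma$, gives it
the same covariances and hence the same law. Finally, $\re\mu^{r+1}$ and
$\re\mu^{r+2}$ cannot both vanish, so (M3) holds.
\end{proof}

For the sweep we need a quantitative version. Fix $A>1$ with
$A\rho^{1/4}<1$.

\begin{lemma}
\label{lem:KL}
For small $\gamma$, the Kullback--Leibler divergence between two records
of this type is at most $CN\mathcal E^2$, where
$\mathcal E=\max_k\sum_{j<k}A^{k-j}|c(j,k)-c'(j,k)|$.
\end{lemma}

\begin{proof}
Write the probability of $(y_r,\dots,y_k)$ as $2^{r-k-1}X_k$, with
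$X_{r-1}=1$. Expansion in moments and Eq.~(\ref{eq:pairs}) give
$X_k=X_{k-1}+y_k\sum_{j<k}c(j,k)y_jX_{j-1}$. The conditional mean of $y_k$
given its past is therefore
\[
\bar y_k=\sum_{j<k}c(j,k)\,y_j\prod_{m=j}^{k-1}(1+y_m\bar y_m)^{-1}.
\]
For small $\gamma$, induction gives $|\bar y_k|\le1-1/A$, each factor of
the product being at most $A$. Subtracting the two recursions at the same
values of $y$, we get
$|\bar y_k-\bar y'_k|\le\mathcal E+C\gamma^2\max_{m<k}|\bar y_m-\bar y'_m|$.
Hence $|\bar y_k-\bar y'_k|\le2\mathcal E$. Each step contributes at most
$(\bar y_k-\bar y'_k)^2/[1-(\bar y'_k)^2]\le C\mathcal E^2$ to the
divergence.
\end{proof}

\subsection{Imitation of weak coupling by higher harmonics}

Weak coupling shifts the leading multiplier by $O(q)$. A nonlinear channel
can imitate most of this shift with the higher harmonics of an uncoupled
oscillator.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
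Write $q=q_N$ and take $\psi_0=0$. The closed span of $e^{im\psi}$,
$m\ge0$, is invariant under the Adler generator. On this subspace the
eigenvalue $i\delta-D$ of the uncoupled oscillator is simple, and its
distance from the others is at least $D$ for every real $\delta$.
Perturbation theory gives an eigenpair $(\lambda,\chi)$, analytic in
$\omega$ and $\kappa$, with $\lambda$ even in $\kappa$. We normalize the
coefficient of $e^{i\psi}$ in $\chi$ to one and use Eq.~(\ref{eq:one})
with $v=\pi^{-1}\cos\psi$. The coupled record then has
$C_l=\gamma^2\re\mu^l$.

Let $\lambda^0_m=im\delta-Dm^2$ and $\zeta_m=e^{\tau\lambda^0_m}$. Both
$\mu-\zeta_1$ and its derivative in $\omega$ are $O(q)$. Take the Lagrange
basis polynomials with nodes $\zeta_1,\dots,\zeta_J$, and let
$b_1,\dots,b_J$ be their values at $\mu$. For the uncoupled oscillator we
choose
\[
v=\frac1\pi\sum_{m=1}^J2^{1-m}\cos m\psi,\qquad
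u=\re\sum_{m=1}^J2^{m-1}b_me^{\lambda^0_md_0+im\psi},
\]
so that $C'_l=\gamma^2\re\sum b_m\zeta_m^l$. The moduli of the nodes
differ by at least $e^{-CJ^2}$. Hence $b_1-1,b_2,\dots,b_J$ and their
derivatives in $\omega$ are $O(qe^{CJ^3})$. Take
$J=\lfloor c_1(\ln N)^{1/3}\rfloor$ with $c_1$ so small that
$e^{CJ^3}\le N^{1/4}$. Since $q\le N^{-1/3}$ for large $N$, the functions
$u$ and $v$ obey the required uniform bounds. At fixed lag $l$ both
covariances equal $\gamma^2\re\zeta_1^l+o(1)$, so (M3) holds for small $a$.

The remainder of Lagrange interpolation of $z^l$ is
\[
\mu^l-\sum_{m=1}^Jb_m\zeta_m^l
=h_{l-J}(\mu,\zeta_1,\dots,\zeta_J)\prod_{m=1}^J(\mu-\zeta_m),
\]
where $h_s$ is the sum of all monomials of degree $s$, and $h_s=0$ for
$s<0$. We have $|\mu|,|\zeta_m|\le\rho$ and $\sum|\zeta_m|\le C$. The
product is thus at most $Cq\rho^J$ in modulus, and
\[
\sum_lA^l|h_{l-J}|\le\frac{A^J}{1-A|\mu|}\prod_{m=1}^J
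\frac1{1-A|\zeta_m|}\le CA^J .
\]
The error in Eq.~(\ref{eq:Cl}) is at most
$C\min(l^2/N,\rho^l)\le C(l^2/N)^{3/4}\rho^{l/4}$. Altogether
\[
\mathcal E\le Cq(A\rho)^J+CN^{-3/4}.
\]
Since $A\rho<1$, we have $N\mathcal E^2\to0$ if the constant $c$ in
Eq.~(\ref{eq:lower}) is small. Lemma~\ref{lem:KL} and Pinsker's inequality
complete the proof.
\end{proof}

\section{Conclusion}
\label{sec:concl}

One frequency sweep separates the true action of a drive on a phase
oscillator from unknown nonlinear mixing with finite memory. For the Adler
equation it also yields the Arnold tongue and the synchronization index of
the hidden oscillator. The smallest coupling amplitude that can be detected
uniformly over such mixings lies between two expressions of the form
\[
\kappa=N^{-1/4}\exp[\mathrm{const}\cdot(\ln N)^{1/3}]
\]
with positive constants. The importance of varying the frequency, which was
argued in Ref.~\cite{HKPP} for the wavelet phase, here becomes a theorem
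about all methods.

The results have definite limits. They are proved for the phase equation
(\ref{eq:osc}), and the error of reducing a particular oscillator to this
equation has not been estimated. For nonsinusoidal coupling we prove
detection, but not recovery of the index. The constants in
Theorem~\ref{th:upper} come from a compactness argument and are not
explicit. No simulations or experiments were performed, so the record
length needed in practice remains to be determined.

\begin{thebibliography}{99}
\bibitem{PRK} A. Pikovsky, M. Rosenblum, and J. Kurths,
\emph{Synchronization: A Universal Concept in Nonlinear Sciences}
(Cambridge University Press, 2001).
\bibitem{HKPP} A. E. Hramov, A. A. Koronovskii, V. I. Ponomarenko, and
M. D. Prokhorov, Phys. Rev. E \textbf{73}, 026208 (2006).
\bibitem{HKPP2} A. E. Hramov, A. A. Koronovskii, V. I. Ponomarenko, and
M. D. Prokhorov, Phys. Rev. E \textbf{75}, 056207 (2007).
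\bibitem{Meinecke} F. C. Meinecke, A. Ziehe, J. Kurths, and K.-R. M\"uller,
Phys. Rev. Lett. \textbf{94}, 084102 (2005).
\bibitem{Nolte} G. Nolte \emph{et al.}, Clin. Neurophysiol. \textbf{115},
2292 (2004).
\bibitem{PLI} C. J. Stam, G. Nolte, and A. Daffertshofer, Hum. Brain Mapp.
\textbf{28}, 1178 (2007); M. Vinck \emph{et al.}, NeuroImage \textbf{55},
1548 (2011).
\bibitem{Porz} S. Porz, M. Kiel, and K. Lehnertz, arXiv:1409.4251.
\bibitem{CF} B. Kralemann \emph{et al.}, Phys. Rev. E \textbf{77}, 066205
(2008); T. Stankovski \emph{et al.}, Rev. Mod. Phys. \textbf{89}, 045001
(2017).
\bibitem{Recent} B. D\"onmez and B. Rink, arXiv:2605.08993; A. Matsuki,
R. Kobayashi, and H. Kori, arXiv:2606.25892.
\bibitem{DGL} Y. De Castro, \'E. Gassiat, and C. Lacour, arXiv:1501.04787.
\bibitem{GLL} \'E. Gassiat, S. Le Corff, and L. Leh\'ericy,
arXiv:1902.01070.
\bibitem{Rates} J.-H. Prinz, J. D. Chodera, and F. No\'e, arXiv:1207.0225;
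M. D. Chekroun, A. Tantet, H. A. Dijkstra, and J. D. Neelin,
arXiv:1912.03170.
\bibitem{Doi} S. Doi, J. Inoue, and S. Kumagai, J. Stat. Phys. \textbf{90},
1107 (1998).
\bibitem{KLT} M. Kreider, B. Lindner, and P. J. Thomas, arXiv:2505.02955.
\bibitem{SM} P. Stoica and R. Moses, \emph{Spectral Analysis of Signals}
(Prentice Hall, 2005).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}
(Springer, 1966), Chap. VII.
\bibitem{Friedman} A. Friedman, \emph{Partial Differential Equations of
Parabolic Type} (Prentice Hall, 1964).
\bibitem{Hill} W. Magnus and S. Winkler, \emph{Hill's Equation}
(Interscience, 1966), Chap. 2; for multiplicities, M. A. Naimark,
\emph{Linear Differential Operators}, Part I (Ungar, 1967).
\bibitem{Titch} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed.
(Oxford University Press, 1939), Chap. VIII.
\bibitem{Tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric
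Estimation} (Springer, 2009), Chap. 2.
\bibitem{Jaeger} H. Jaeger, Neural Comput. \textbf{12}, 1371 (2000).
\end{thebibliography}

\end{document}
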